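\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ba}{\mathcal{G}}
\newcommand{\va}{\varphi}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\id}{{\rm id}}
\newcommand{\U}{\Upsilon}
\newcommand{\lz}{[\![}
\newcommand{\pz}{]\!]}
\newcommand{\R}{\mathbb{R}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{Two symmetries at a point of a $|1|$--graded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zalabov\'a's theorem that the curvature of a
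$|1|$--graded parabolic geometry vanishes at a point carrying two symmetries
whose difference satisfies an eigenvalue condition. The proof compares
derivatives of the curvature at the two ends of a segment in one fiber of the
Cartan bundle. It uses neither Weyl structures nor harmonic curvature, and the
geometry need not be normal or torsion free. We also show that the eigenvalue
condition holds exactly when the difference lies in an open orbit.
\end{abstract}

\maketitle

An affine connection has at most one symmetry at a given point, while a flat
projective or conformal structure has infinitely many. Zalabov\'a showed that
curvature obstructs this freedom. Two symmetries at a point of a $|1|$--graded
geometry differ by a covector, and if this covector satisfies a certain
eigenvalue condition, then the curvature vanishes at the point, see
\cite[Theorem 4.5]{Z}. Her proof goes through invariant Weyl structures and the
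transformation law of Weyl connections. Later treatments keep these tools and
add results on the harmonic curvature, see \cite{GZ1,GZ2}.

We prove the theorem directly from the equivariance of the Cartan connection.
Each symmetry singles out a frame at which the odd derivatives of the curvature
vanish. On the segment joining the two frames, the derivatives we need are
affine functions. They vanish at both ends, so their slopes are zero, and the
two resulting equations force the curvature to vanish.

For torsion free geometries the first equation already finishes the proof. The
second one handles torsion near the point, and there we use the
Jacobson--Morozov theorem. No result of \cite{Z} is assumed. The ideas taken
from earlier work are indicated where they appear and in the closing remark.

\section{Geometries and symmetries}
This section fixes the notation. All the facts listed here are elementary, see
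\cite[Sections 1.5 and 3.1]{CS}.

\subsection*{Graded Lie algebras}
Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be a $|1|$--graded real semisimple Lie
algebra with no simple ideal inside $\fg_0$. Then $\fg_0=[\fg_1,\fg_{-1}]$. Put
$\fp=\fg_0\oplus\fg_1$, and let $G_0\subset P\subset G$ be corresponding groups,
where $G_0$ preserves the grading. Every element of $P$ is uniquely a product
$\exp(Y)g$ with $Y\in\fg_1$ and $g\in G_0$. The Killing form identifies $\fg_1$
with $(\fg/\fp)^*$, and $\exp\fg_1$ acts trivially on both spaces.

\subsection*{Cartan connection and curvature}
Let $(p:\ba\to M,\om)$ be any Cartan geometry of type $(G,P)$. Points of $\ba$
are called \emph{frames}. For $B\in\fg$, we write $\Fl^B_t$ for the flow of the
vector field $\om^{-1}(B)$ and $D_B$ for the derivative along it. For
$A\in\fp$ we have $\Fl^A_t(u)=u\exp(tA)$. The equivariance of $\om$ gives
\begin{equation}\label{equiv}
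\Fl^B_t(ub)=\Fl^{\Ad_bB}_t(u)\,b,\qquad D_AD_B=D_BD_A+D_{[A,B]}
\end{equation}
for all $b\in P$, $A\in\fp$ and $B\in\fg$.

The curvature function $\ka:\ba\to\wedge^2\fg_1\otimes\fg$ satisfies
$\ka(ub)=b^{-1}\cdot\ka(u)$, and hence $D_A\ka=-A\cdot\ka$ for $A\in\fp$. Let
$\ka_i$ be its component in $V_i:=\wedge^2\fg_1\otimes\fg_i$. We abbreviate
$T:=\ka_{-1}$, which is the torsion, and $W:=\ka_0$. Since $\fg_0$ preserves
$V_i$ and $\fg_1$ maps $V_i$ to $V_{i+1}$, we have
\begin{equation}\label{vert}
D_H\ka_i=-H\cdot\ka_i,\qquad D_ZT=0,\qquad D_ZW=-Z\cdot T
\end{equation}
for all $H\in\fg_0$ and $Z\in\fg_1$.

\subsection*{Symmetries}
An \emph{automorphism} is a $P$--bundle automorphism preserving $\om$. It
commutes with all the flows $\Fl^B_t$ and preserves $\ka$.

\begin{deff}
A \emph{symmetry at $x\in M$} is a local diffeomorphism which fixes $x$, has
differential $-\id$ there, and is covered by an automorphism over a
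neighborhood of $x$. Symmetries which agree near $x$ are identified.
\end{deff}

Let $\va$ cover a symmetry at $x$, and let $\va(u)=ub$ for a frame $u$ over
$x$. The identification $TM=\ba\times_P\fg/\fp$ turns the condition on the
differential into the statement that $b$ acts by $-\id$ on $\fg/\fp$.

\section{Parity restrictions}
Here we attach special frames to a symmetry and show that the odd derivatives
of the curvature vanish at them. The two lemmas are pointwise forms of the
midpoint and sign arguments of \cite[Propositions 3.1 and 2.1]{Z}.

\subsection*{Adapted frames}
Let $\va$ cover a symmetry at $x$. We call a frame $u$ over $x$ \emph{adapted}
to $\va$ if $\va(u)\in uG_0$.

\begin{lemma}\label{midpoint}
Let $u$ be a frame over $x$ and write $\va(u)=u\exp(Y)g$ with $Y\in\fg_1$ and
$g\in G_0$. Then $\Ad_g=(-1)^i$ on $\fg_i$, and the frames adapted to $\va$ form
the $G_0$--orbit of $u\exp(\frac12Y)$.
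\end{lemma}
\begin{proof}
The element $g$ acts by $-\id$ on $\fg/\fp\simeq\fg_{-1}$. So it acts by $-\id$
on the dual space $\fg_1$ and by $\id$ on $\fg_0=[\fg_1,\fg_{-1}]$. Therefore
\begin{equation}\label{reflect}
\va(u\exp Y')=u\exp(Y-Y')\,g\qquad\text{for all }Y'\in\fg_1,
\end{equation}
and $u\exp Y'$ is adapted exactly when $Y'=\frac12Y$.
\end{proof}

Now let $\va$ and $\psi$ cover symmetries at $x$. Choose $u$ adapted to $\va$ and
define $Z\in\fg_1$ by $\psi(u)\in u\exp(Z)G_0$. By the Lemma,
$u\exp(\frac12Z)$ is adapted to $\psi$, and the covector
$\U=\lz u,Z\pz\in\ba\times_P\fg_1=T^*M$ does not depend on the choice of $u$. We
call $\U$ the \emph{difference} between the symmetries.

\begin{rem}
This agrees with the definition in \cite{Z}, where one takes a Weyl structure
$\si$ with $\va^*\si=\si$ and $\psi^*\si=\si+\U$ over $x$. For $u=\si(v)$, these
equations say that $\va(u)\in uG_0$ and $\psi(u\exp\U(v))\in uG_0$. So $u$ is
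adapted to $\va$, and \eqref{reflect} for $\psi$ gives $\U(v)=Z$.
\end{rem}

\subsection*{Odd derivatives}

\begin{lemma}\label{parity}
Let $u$ be adapted to $\va$ and let $X\in\fg_{-1}$. Then
$$
(D_X^{\,j}\ka_i)(u)=0\qquad\text{whenever $i+j$ is odd.}
$$
\end{lemma}
\begin{proof}
Write $\va(u)=ug$ and $\gamma(t)=\Fl^X_t(u)$. By \eqref{equiv} and Lemma
\ref{midpoint},
\begin{equation}\label{reverse}
\va(\gamma(t))=\Fl^X_t(ug)=\gamma(-t)\,g.
\end{equation}
As $g$ acts on $V_i$ by $(-1)^i$, we get
$\ka_i(\gamma(t))=(-1)^i\ka_i(\gamma(-t))$. Differentiate $j$ times at $t=0$.
\end{proof}

The points $p(\Fl^X_1(u))$ with small $X\in\fg_{-1}$ fill a neighborhood of $x$,
so \eqref{reverse} shows that an adapted frame determines the symmetry. In
particular, different symmetries have nonzero difference.

\section{Curvature restrictions}
In this section $\va$ and $\psi$ cover symmetries at $x$, and $\U=\lz u,Z\pz$ is
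their difference. We derive two equations for the curvature, solve them, and
then turn to concrete geometries.

\subsection*{Restrictions along a segment}

\begin{prop}\label{slopes}
Let $u$ be adapted to $\va$. Take any $X\in\fg_{-1}$ and put $H=[Z,X]$. Then at
$u$ we have $T=0$, $\ka_1=0$ and
\begin{align}
H\cdot W&=-Z\cdot D_XT,\label{first}\\
2H\cdot D_XT&=D_{[H,X]}T.\label{second}
\end{align}
\end{prop}
\begin{proof}
Lemma \ref{parity} gives $T(u)=0$ and $\ka_1(u)=0$. Commuting $D_Z$ to the right
by \eqref{equiv} and using \eqref{vert}, we obtain on all of $\ba$
\begin{align*}
D_ZD_XT&=D_HT=-H\cdot T,\\
D_ZD_XW&=D_XD_ZW+D_HW=-Z\cdot D_XT-H\cdot W,\\
D_ZD_X^2T&=D_XD_ZD_XT+D_HD_XT=-2H\cdot D_XT+D_{[H,X]}T.
\end{align*}
Consider the segment $u\exp(tZ)$, $0\le t\le\frac12$, on which $D_Z=d/dt$. Since
$D_ZT=0$, the torsion vanishes along it. So $W$ is constant along it by
\eqref{vert}, and so is $D_YT$ for every $Y\in\fg_{-1}$ by the first line above.
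The other two lines now show that $D_XW$ and $D_X^2T$ are affine in $t$.

The ends of the segment are adapted to $\va$ and to $\psi$. By Lemma
\ref{parity}, both affine functions vanish at both ends. Their slopes are thus
zero, which is \eqref{first} and \eqref{second}.
\end{proof}

\subsection*{Algebraic restrictions}
We call $Z\in\fg_1$ \emph{generic} if $[Z,\fg_0]=\fg_1$, that is, if its
$G_0$--orbit is open. This property does not depend on the frame in which $\U$
is expressed.

We use the Jacobson--Morozov theorem in its graded form: for each nonzero
$Z\in\fg_1$ there is $X\in\fg_{-1}$ such that $H=[Z,X]$ satisfies $[H,Z]=2Z$ and
$[H,X]=-2X$, see e.g.\ \cite[Section 1.1]{MN}.

\begin{lemma}\label{weights}
Let $Z$ be generic and let $X,H$ be as above. Then $H$ is invertible on $V_0$
and $H+1$ is invertible on $V_{-1}$.
\end{lemma}
\begin{proof}
As in any finite--dimensional $\mathfrak{sl}(2,\R)$--module, $\ad(H)$ is
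diagonalizable with integer eigenvalues, and $\ad(Z)^\ell$ is injective on the
eigenspace for $-\ell\le0$. Since $\ad(Z)^{2-i}$ kills $\fg_i$, the eigenvalues
on $\fg_i$ are at least $i-1$. On $\fg_1=[Z,\fg_0]$ they are therefore at least
$-1+2=1$. Hence on $V_i=\wedge^2\fg_1\otimes\fg_i$ they are at least $i+1$.
\end{proof}

The second part of the following Theorem is \cite[Theorem 4.5]{Z}.

\begin{thm}\label{main}
Let $\U=\lz u,Z\pz$ be the difference between two symmetries at a point $x$ of
an arbitrary $|1|$--graded geometry.\\
(1) If $Z$ is generic, then the whole curvature vanishes at $x$.\\
(2) In particular, the whole curvature vanishes at $x$ if, for some
$X\in\fg_{-1}$, the element $[X,Z]$ acts diagonalizably on $\fg_{-1}$ with
eigenvalues $a_1,\dots,a_k$ such that $a_{i_1}+a_{i_2}+a_{i_3}-a_{i_4}\ne0$ for
all $i_1,\dots,i_4\in\{1,\dots,k\}$.
\end{thm}
\begin{proof}
(1) We may take $u$ adapted to $\va$. Apply Proposition \ref{slopes} to the
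element $X$ of Lemma \ref{weights}. Equation \eqref{second} reads
$(H+1)\cdot D_XT(u)=0$, so $D_XT(u)=0$. Then \eqref{first} reads
$H\cdot W(u)=0$, so $W(u)=0$. Together with $T(u)=0$ and $\ka_1(u)=0$ this gives
$\ka(u)=0$, and by equivariance $\ka$ vanishes on the fiber over $x$.

(2) Taking four equal indices, we see that no $a_i$ is zero. So $[X,Z]$ is
invertible on $\fg_{-1}$ and on the dual space $\fg_1$. Since $\fg_1$ is abelian,
$[[X,Z],Y]=[[X,Y],Z]$ lies in $[Z,\fg_0]$ for every $Y\in\fg_1$. Thus $Z$ is
generic.
\end{proof}

\begin{rem}\label{torsionfree}
For a torsion free geometry, part (2) needs neither \eqref{second} nor Lemma
\ref{weights}. Equation \eqref{first} for the given $X$ says $H\cdot W(u)=0$.
The space $V_0$ is a quotient of $\otimes^3\fg_1\otimes\fg_{-1}$, so the
eigenvalues of $H$ on it are among the numbers
$a_{i_1}+a_{i_2}+a_{i_3}-a_{i_4}$. Hence $W(u)=0$.
\end{rem}

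\begin{rem}
The assumptions in (1) and (2) are equivalent. If $Z$ is generic, the proof of
Lemma \ref{weights} shows that the eigenvalues of $H$ are at least $-2$ on
$\fg_{-1}$ and at least $1$ on its dual $\fg_1$. So $[X,Z]=-H$ has eigenvalues in
$\{1,2\}$ on $\fg_{-1}$, and all the sums in (2) are positive.
\end{rem}

\subsection*{Concrete geometries}
Genericity can be checked without computing any eigenvalues. In this way we
recover \cite[Theorems 4.6, 4.9 and 4.11]{Z} at once.

\begin{cor}
Two different symmetries at $x$ with difference $\U$ force the curvature to
vanish at $x$ for
\begin{itemize}
\item conformal geometries, if $\U$ is not null (thus always in definite
signature),
\item almost Grassmannian geometries, if $\U$ has maximal rank,
\item projective and almost quaternionic geometries, with no condition on $\U$.
\end{itemize}
\end{cor}
\begin{proof}
We know that $Z\ne0$. In the conformal case, $\fg_0$ acts on $\fg_1$ by scalars
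and skew--symmetric maps, so $[Z,\fg_0]=\R Z+Z^\perp$. This is all of $\fg_1$ if
$Z$ is not null.

In the other cases, $\fg=\mathfrak{sl}(m+n,\mathbb K)$ with $\mathbb K=\R$ or
$\mathbb H$, and $\fg_1$ consists of $m\times n$ matrices. The space $[Z,\fg_0]$
is the set of all $ZB-AZ$ with square matrices $A$ and $B$. The trace condition
on $(A,B)$ is no restriction, as we may add the same real scalar to both. A
matrix of maximal rank has a one--sided inverse and is therefore generic. For
projective and almost quaternionic geometries we have $m=1$, and every nonzero
$Z$ has maximal rank.
\end{proof}

\subsection*{Remark on relations to earlier proofs}
(1) The idea of comparing the derivatives of $W$ singled out by the two
symmetries is Zalabov\'a's, and for $T=0$ equation \eqref{first} is
\cite[Proposition 4.3]{Z}. Streamlined accounts are given in \cite{ZZ} and, for
conformal structures, in \cite{GZ1}. They rest on the existence of Weyl
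structures, the construction of an invariant one for each symmetry, and the
formula for the change of a Weyl connection. Above, two frames and the
commutation rule \eqref{equiv} replace all of this.

(2) In \cite{Z}, the tensor $W$ is introduced for torsion free geometries, where
it is independent of the Weyl structure, but the theorem is stated without this
assumption. Symmetries at $x$ kill $T$ only at $x$, and so the term
$Z\cdot D_XT$ in \eqref{first} has to be controlled. This is the only purpose of
\eqref{second} and Lemma \ref{weights}. In the torsion free setting, the entire
proof consists of Lemmas \ref{midpoint} and \ref{parity}, the computation of
$D_ZD_XW$, and Remark \ref{torsionfree}.

(3) The use of an $\mathfrak{sl}(2,\R)$--triple through $Z$, and of the
eigenvalues of $H$ on the curvature, is borrowed from the work of \v Cap--Melnick
and Melnick--Neusser on flows with higher order fixed points, see \cite{CM,MN}.
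In particular, \cite{MN} shows that the curvature vanishes at such a point if the
geometry is normal and $\fg$ is simple. Those papers follow the dynamics along
curves through the fixed point, and \cite{E} studies single automorphisms of
this kind by means of holonomy. Our argument needs only two derivatives along
one fiber.

(4) For normal geometries with simple $\fg$, Gregorovi\v c and Zalabov\'a obtain
the vanishing of the harmonic curvature also for non--generic differences, such
as null covectors in conformal geometry, see \cite{GZ1,GZ2}. They use the
prolongation rigidity of Kruglikov and The \cite{KT}, which depends on Kostant's
theorem. These cases lie outside \cite[Theorem 4.5]{Z}, and we do not reprove
them.

\end{document}
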